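\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\alt}[1]{\mathrm{Alt}(#1)}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\bz}{bz}
\DeclareMathOperator{\Aut}{Aut}

\title[Base size on partitions: a short proof]{A short proof of the base size formulas for the symmetric and the alternating group on partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained and computer-free proof of the theorem of Morris and Spiga on the base size of $\sym{ab}$ acting on partitions with $b$ parts of size $a$. The same method settles $\alt{ab}$.
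\end{abstract}

\maketitle

\section{Introduction}
A \dfn{base} for a permutation group is a set of points that only the identity fixes pointwise, and the \dfn{base size} is the least number of points in a base; see~\cite{BaC} for a survey. The symmetric and alternating groups have two families of standard primitive actions. For the action on subsets, the base size was found in~\cite{dVRD,MeS}. This paper concerns the action on partitions into $b$ parts of size $a$. We write $\bz(a,b)$ and $\bz'(a,b)$ for the base sizes of $\sym{ab}$ and of $\alt{ab}$ in this action, where $a,b\ge2$. They are undefined for $(a,b)=(2,2)$, because the Klein four-group then acts trivially.

James~\cite{james} characterized the pairs with $\bz(a,b)=2$, and Benbenishty, Cohen and Niemeyer~\cite{BCN} found $\bz(a,b)$ up to an additive constant. Building on James's theorem, Burness, Garonzi and Lucchini~\cite{BGL} obtained the exact value for $a\le b$. Morris and Spiga~\cite{MS} took that result as their starting point and completed the solution.

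\begin{thm}[Morris and Spiga]\label{thm:sym}
Let $a,b\ge2$ with $(a,b)\ne(2,2)$.
\begin{enumerate}
\item\label{s1} $\bz(2,3)=4$, and $\bz(2,b)=3$ for $b\ge4$.
\item\label{s2} $\bz(4,2)=5$, and $\bz(a,2)=\lceil\log_2(a+3)\rceil+1$ for $a\ne4$.
\item\label{s3} If $a,b\ge3$, then $\bz(a,b)=\lceil\log_b(a+2)\rceil+1$, apart from the pairs in~\eqref{s4}.
\item\label{s4} $\bz(7,3)=4$. If $(a,b)\in\{(3,6),(3,7),(4,7)\}$, or if $b=a+2\ge5$, then $\bz(a,b)=3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:alt}
Let $a,b\ge2$ with $(a,b)\ne(2,2)$. Then $\bz'(a,b)=\bz(a,b)-1$ in the following cases, and $\bz'(a,b)=\bz(a,b)$ in all others:
\begin{enumerate}
\item $(a,b)\in\{(2,3),(3,6),(3,7),(4,2),(4,7),(7,3)\}$;
\item $b=a+2$ and $a\ge5$;
\item $b\ge3$ and $a=b^k-1$, where $k\ge2$ and $2b\le3(k+1)$;
\item $b=2$ and $a\in\{2^k-1,2^k-2\}$, where $k\ge2$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:alt} is~\cite[Theorem~1.2]{MS} with two corrections. The pairs $(a,b)=(4,2)$ and $(15,4)$ are missing from the list in the arXiv version of~\cite{MS}, which is the version we cite throughout; see Remark~\ref{rem:corr}.

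We keep three ideas from~\cite{MS}: encoding $\ell$ partitions as a set of words of length $\ell$, passing to the complement of this set, and recognizing some of its words by counting those with given first and last symbols. The new ingredient is the construction in Proposition~\ref{prop:main}. We use the count only to force a symmetry to act by the same permutation in every coordinate. That permutation must then preserve a directed path, so it is trivial. This one construction handles all $a,b\ge3$ and all $\ell\ge3$ with $a\le b^{\ell-1}-3$. It replaces the three constructions in~\cite[Section~4]{MS}, the case analysis that assembles them, the three constructions in~\cite[Section~2]{BGL}, and the computer checks accompanying both.

We also prove everything that~\cite{MS} imports for $a\le b$. In particular, Lemma~\ref{lem:seven} and Proposition~\ref{prop:two} reprove James's theorem~\cite[Theorem~1.2]{james}; a reader content to assume it, as~\cite{BGL,MS} do, can skip them. From outside we use only textbook facts about $\sym6$, the Fano plane and quadratic forms over $\mathbb F_2$.

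\subsection{Notation}
We write $[i,j]$ for the set of integers $n$ with $i\le n\le j$, and we put $\Delta=\mathbb Z/b\mathbb Z$. Elements of $\Delta$ are \dfn{symbols} and elements of $\Delta^\ell$ are \dfn{words}. A multiset $N$ of words is \dfn{regular of degree $a$} if each symbol occurs exactly $a$ times in each coordinate. The group $\sym\Delta^\ell$ acts on words coordinatewise. We denote the stabilizer of $N$ by $\Aut(N)$, and call $N$ \dfn{rigid} if $\Aut(N)=1$. For fixed $b$, let
\[
R_\ell=\{a\ge0 : \text{some rigid subset of $\Delta^\ell$ is regular of degree $a$}\}.
\]
Whatever the length of the words, $D$ denotes the subgroup of constant words. A union of $r$ cosets of $D$ is regular of degree $r$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} reduces Theorem~\ref{thm:sym} to finding the sets $R_\ell$. Section~\ref{sec:bounds} contains the obstructions for small parameters and a lemma for combining regular sets. The two constructions for $b\ge3$ are in Section~\ref{sec:constr}. Both theorems are proved in Section~\ref{sec:b3} for $b\ge3$, and in Section~\ref{sec:b2} for $b=2$.

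\section{Preliminaries}\label{sec:prelim}

The observations in this section are essentially those of~\cite{MS}. Take $\ell$ partitions, not necessarily distinct, of a set $\Omega$ into $b$ parts of size $a$, and label the parts of each by $\Delta$. Attach to each $\omega\in\Omega$ the word listing the parts that contain it. These words form a regular multiset $N$ of degree $a$, and every such multiset arises in this way.

Let $G\le\sym\Omega$ be the group fixing each of the partitions. Its action on labels is a homomorphism $G\to\Aut(N)$. The kernel consists of all permutations that preserve the word of every point. The map is onto, since $\sigma\in\Aut(N)$ is induced by any permutation that, for all $w$, sends the points with word $w$ to those with word $w^\sigma$. Hence, if $\mu(w)$ is the multiplicity of $w$ in $N$,
\begin{equation}\label{eq:order}
|G|=|\Aut(N)|\prod_w\mu(w)!.
\end{equation}
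In particular, \emph{$\bz(a,b)$ is the least $\ell$ such that $a\in R_\ell$.}

\begin{lem}\label{lem:basic}
We have $R_\ell\subseteq R_{\ell+1}$ and $R_\ell\subseteq[2,b^{\ell-1}-2]$. Moreover, $R_\ell$ is invariant under $a\mapsto b^{\ell-1}-a$.
\end{lem}
\begin{proof}
Repeating a coordinate preserves regularity and rigidity, and so does taking the complement in $\Delta^\ell$. This gives the first and last claims. A regular set of degree $0$ is empty, and one of degree $1$ becomes $D$ after relabelling the symbols in each coordinate. Neither is rigid, so the second claim follows from the last.
\end{proof}

For the alternating group, call a regular multiset $N$ \dfn{pointed} if the zero word occurs twice and no other word is repeated. Let $a$ be its degree, let $d=b^{\ell-1}-a$, and let $Z$ be the set of words missing from $N$. Then
\begin{equation}\label{eq:Z}
\text{in each coordinate of $Z$, the symbol $0$ occurs $d+1$ times and every other symbol $d$ times.}
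\end{equation}
Conversely, every set $Z$ of non-zero words satisfying~\eqref{eq:Z} comes from a pointed multiset of degree $b^{\ell-1}-d$. The group $\Aut(N)$ consists of the elements of $\Aut(Z)$ that fix the zero word.

\begin{lem}\label{lem:alt}
If there is a rigid pointed multiset of degree $a$ in $\Delta^\ell$, then $\bz'(a,b)\le\ell$. Conversely, if $\bz'(a,b)\le\ell$, then $a<b^{\ell-1}$, and there is either such a multiset or a regular subset $N\subseteq\Delta^\ell$ of degree $a$ with $|\Aut(N)|\le2$.
\end{lem}
\begin{proof}
If $N$ is rigid and pointed, then $G$ is generated by a transposition. Conversely, $G\cap\alt\Omega=1$ implies $|G|\le2$, so~\eqref{eq:order} gives the two alternatives, after relabelling. In both we have $a\le b^{\ell-1}$. Equality would force $Z=\{0\}$ in the first, and $N=\Delta^\ell$ with $\ell\ge2$ in the second. Both are impossible.
\end{proof}

When $\ell=2$, we describe $N$ by its $b$ \dfn{rows} $\{j:(i,j)\in N\}$, $i\in\Delta$, whose elements we call points. Thus $N$ is regular of degree $a$ when each row has $a$ points and each point lies in $a$ rows. It is rigid when the rows are distinct and no non-identity permutation of the points preserves the set of rows. Two rows of size $a$ are \dfn{neighbours} if they share exactly $a-1$ points. We often write $123$ for $\{1,2,3\}$.

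\section{Bounds}\label{sec:bounds}

We start with the case $a=2$, where the partitions are perfect matchings. For the statements, see~\cite[Remark~1.6]{BGS}, \cite[Section~2]{BGL} and~\cite[Proposition~3.1]{CdVRD}.

\begin{lem}\label{lem:match}
The group fixing two perfect matchings on $2b$ points has order at least $4$. Moreover, $\bz(2,3)=4$, $\bz'(2,3)=3$, and $\bz(2,b)=\bz'(2,b)=3$ for $b\ge4$.
\end{lem}
\begin{proof}
Two matchings form a disjoint union of alternating cycles, a common pair counting as a cycle of length $2$. A cycle of length $c$ has $c$ symmetries preserving both matchings, and the product of the lengths is at least their sum $2b\ge4$. In particular, $\bz(2,b)\ge\bz'(2,b)\ge3$ for $b\ge3$.

For $b\ge4$, take the matchings $\{01,23,45,\ldots\}$ and $\{12,34,56,\ldots\}$ of $\mathbb Z/2b\mathbb Z$. Obtain a third from the first by replacing $01,23,45$ with $02,15,34$. A permutation fixing all three is a symmetry of the $2b$-cycle preserving the proper arc $[0,5]$, on which the first and third matchings differ. So it is the identity or $i\mapsto5-i$. The latter sends $02$ to $35$, which is not in the third matching.

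For $b=3$, an outer automorphism of $\sym6$ turns the action on matchings into the action on pairs. Any three pairs are fixed by a transposition: either they miss two points, or one of them is disjoint from the other two. On the other hand, $\{12,23,45\}$ is a base for $\alt6$, and $\{12,23,45,56\}$ is a base for $\sym6$.
\end{proof}

\begin{lem}[James]\label{lem:seven}
We have $R_2\subseteq[3,b-3]$, and $R_2$ is empty for $b\le7$.
\end{lem}
\begin{proof}
The inclusion follows from Lemmas~\ref{lem:basic} and~\ref{lem:match}. By complementation, it remains to exclude a rigid set of degree $3$ with $b\in\{6,7\}$. Suppose there is one, on the points $1,\ldots,b$. No two points lie in the same three rows, since otherwise we could transpose them. In each case below we find a non-identity symmetry.

\smallskip\noindent\textsc{Case 1: no two rows are neighbours.} The rows through any point cover seven points. So $b=7$ and the rows are the lines of the Fano plane, which is not rigid.

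\smallskip\noindent\textsc{Case 2: $123$ and $124$ are rows, and no row has two neighbours.} The third rows through $1$ and through $2$ each have two points in $[5,b]$. Either $(1\,2)$ is a symmetry, or $b=7$ and we may take these rows to be $156$ and $257$. The other rows are then $5pq,prs,qrs$ with $\{p,q,r,s\}=\{3,4,6,7\}$. If $pq$ is $34$ or $67$, use $(3\,4)$. Otherwise, relabelling by $(3\,4)$ and $(1\,2)(6\,7)$, we may take $pq=36$, and then $(1\,6\,4)(2\,5\,7)$ is a symmetry.

\smallskip\noindent\textsc{Case 3: some row has two neighbours.} We may take this row to be $234$, and the neighbours to be $123$ and one of $134$, $345$. Suppose $134$ is a row. Since $5$ and $6$ do not lie in the same three rows, $b=7$, and the other rows are $567,56p,57q,67r$ with $\{p,q,r\}=\{1,2,4\}$. Use $(6\,7)(p\,q)$.

Suppose $345$ is a row. The other rows are $6pq,6rs,6tu$ if $b=6$, and $67p,67q,6rs,7tu$ if $b=7$. The pairs $pq,rs,tu$ cover $1,5$ twice and $2,4$ once, so in some order they are
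\[
24,15,15\qquad\text{or}\qquad12,45,15\qquad\text{or}\qquad14,25,15.
\]
The permutation $\varphi=(1\,5)(2\,4)$ preserves each of these lists and the set $\{123,234,345\}$. So $\varphi$ is a symmetry if $b=6$, and one of $\varphi$, $\varphi\cdot(6\,7)$ is a symmetry if $b=7$ and $\varphi$ fixes $pq$. Otherwise, relabelling by $\varphi$ and $(6\,7)$, the last four rows are $167,267,156,457$ or $167,467,156,257$. Use $(1\,7)(2\,5)(3\,4)$ or $(1\,4)(2\,7)(3\,6)$, respectively.
\end{proof}

The next lemma isolates the counting argument in~\cite[Lemma~3.3]{MS}. For each $t\in\Delta$, let $N_t\subseteq\Delta^{\ell-1}$ be regular of degree $a_t\ge0$. The \dfn{stack} of these sets is
\[
N=\{(x,x_1+t): t\in\Delta,\ x\in N_t\}\subseteq\Delta^\ell,
\]
where $x_1$ is the first symbol of $x$.

\begin{lem}\label{lem:stack}
The stack $N$ is regular of degree $\sum_ta_t$. If $a_t\ne a_0$ for all $t\ne0$, then every $(\sigma_1,\ldots,\sigma_\ell)\in\Aut(N)$ satisfies $\sigma_\ell=\sigma_1$ and $(\sigma_1,\ldots,\sigma_{\ell-1})\in\Aut(N_0)$.
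\end{lem}
\begin{proof}
Exactly $a_{j-i}$ words of $N$ begin with $i$ and end with $j$. This gives regularity in the last coordinate, and it is clear in the others. An automorphism preserves these counts. The count $a_0$ occurs only when $i=j$, so $\sigma_\ell=\sigma_1$. Hence the automorphism preserves the set of words in $N$ with equal first and last symbols, which is $\{(x,x_1):x\in N_0\}$.
\end{proof}

\section{Constructions when $b\ge3$}\label{sec:constr}

\begin{prop}\label{prop:main}
If $b\ge3$ and $\ell\ge3$, then $[3,b^{\ell-1}-3]\subseteq R_\ell$.
\end{prop}
\begin{proof}
Let $m=b^{\ell-2}$, the number of cosets of $D$ in $\Delta^{\ell-1}$, and let $3\le a\le bm-3$. After replacing $a$ by $bm-a$ if necessary, as Lemma~\ref{lem:basic} allows, we can write
\[
a=1+a_1+\cdots+a_s,\qquad 1\le s\le b-1,\qquad 2\le a_t\le m-1.
\]
Indeed, if $m=3$, then $b=3$ and we arrange that $a\in\{3,5\}$. If $m\ge4$, we arrange that $a\le bm/2$. The intervals $[2s,s(m-1)]$ then cover $[2,(b-1)(m-1)]$, which contains $a-1$ because $(b-2)(m-2)\ge0$.

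Let $e=(1,0,\ldots,0)\in\Delta^{\ell-1}$. As $b\ge3$, the cosets $D$, $D+e$, $D-e$ are distinct. Let $N$ be the stack of the following regular sets.
\begin{itemize}
\item $N_0=D$.
\item For $N_1$, take a union of $a_1$ cosets of $D$, including $D$ and $D+e$ but not $D-e$. Then interchange the symbols $0$ and $1$ in the first coordinate.
\item For $2\le t\le s$, let $N_t$ be a union of $a_t$ cosets other than $D$. For $s<t\le b-1$, let $N_t$ be empty.
\end{itemize}
Since $(1,0,\ldots,0)\in D+e$ and $(0,1,\ldots,1)\in D-e$, the set $N_1$ contains every constant word except $(1,\ldots,1)$. The sets $N_t$ with $t\ge2$ contain no constant word.

By Lemma~\ref{lem:stack}, $N$ is regular of degree $a$, and any $\sigma\in\Aut(N)$ has $\sigma_\ell=\sigma_1$ and $(\sigma_1,\ldots,\sigma_{\ell-1})\in\Aut(D)$. Hence $\sigma=(\tau,\ldots,\tau)$ for some $\tau\in\sym\Delta$. So $\tau$ preserves the digraph on $\Delta$ with an arc $i\to j$ whenever $i\ne j$ and $(i,\ldots,i,j)\in N$, that is, $(i,\ldots,i)\in N_{j-i}$. This digraph is the directed path
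\[
2\to\cdots\to b-1\to0\to1.
\]
Therefore $\tau=1$, and $N$ is rigid.
\end{proof}

For $\ell=2$ we alter four rows of a circulant. Altered circulants are used for related purposes in~\cite[Section~3]{CdVRD}.

\begin{prop}[James]\label{prop:two}
If $b\ge8$, then $[3,b-3]\subseteq R_2$.
\end{prop}
\begin{proof}
We may assume $3\le a\le b/2$. Start with the rows $I_i=\{i,\ldots,i+a-1\}$, reading points and indices modulo $b$. Put $(x,y,z)=(a+1,a+2,a+3)$ and $M=[4,a]$, and replace $I_1,\ldots,I_4$ by
\[
J_1=M\cup\{1,3,x\},\quad J_2=M\cup\{3,x,y\},\quad J_3=M\cup\{2,3,y\},\quad J_4=M\cup\{2,x,z\}.
\]
Every point still lies in $a$ rows. The rows are distinct, since $I_5,\ldots,I_b$ meet the non-empty set $K=[a+4,b]$ and the $J_j$ do not.

If $I_i$ has exactly one point in $K$, then it contains $\{1,2\}$ or $\{y,z\}$; note here that $a\ge4$ when $|K|=1$. No $J_j$ contains either pair, so no $J_j$ is a neighbour of any of $I_5,\ldots,I_b$. Thus the components of the neighbour graph are the path $I_5,\ldots,I_b$ on $b-4\ge4$ vertices, the path $J_1,J_2,J_3$, and the vertex $J_4$.

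Let $g$ be a permutation of the points preserving the set of rows. Then $g$ fixes $J_4$, and it fixes each row of the long path or reverses that path. A reversal maps $I_z\setminus I_{z+1}=\{z\}$ to $I_{5-z}\setminus I_{4-z}=\{1\}$, which is impossible as $z\in J_4$ and $1\notin J_4$. So $g$ fixes $I_i\setminus I_{i+1}=\{i\}$ and $I_{i+1}\setminus I_i=\{i+a\}$ for $5\le i\le b-1$. The points not accounted for lie in $\{b,1,2,3,4\}\cap[a,a+4]$. This set is $\{3,4\}$ if $a=3$, and is contained in $\{4,b\}$ otherwise. As $J_4$ contains $4$ but neither $3$ nor $b$, we get $g=1$.
\end{proof}

\section{Base sizes when $b\ge3$}\label{sec:b3}

\begin{proof}[Proof of Theorem~\ref{thm:sym} for $b\ge3$]
Part~\eqref{s1} is in Lemma~\ref{lem:match}. It tells us when $2\in R_\ell$, and hence when $b^{\ell-1}-2\in R_\ell$. Together with Lemmas~\ref{lem:basic} and~\ref{lem:seven} and Section~\ref{sec:constr}, this gives, for $\ell\ge2$,
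\begin{equation}\label{eq:R}
R_\ell=\begin{cases}
\emptyset&\text{if $\ell=2$ and $b\le7$},\\
[3,b-3]&\text{if $\ell=2$ and $b\ge8$},\\
[3,6]&\text{if $\ell=b=3$},\\
[2,b^{\ell-1}-2]&\text{otherwise}.
\end{cases}
\end{equation}
Let $a\ge3$, and let $\ell=\lceil\log_b(a+2)\rceil+1$, the least integer with $a\le b^{\ell-1}-2$. Then $\bz(a,b)\ge\ell$ by Lemma~\ref{lem:basic}. By~\eqref{eq:R}, we have $a\notin R_\ell$ precisely for the pairs in part~\eqref{s4}, and for these $a\in R_{\ell+1}$.
\end{proof}

We turn to the alternating group. The \dfn{zero set} of a word is the set of coordinates in which it has the symbol $0$.

\begin{lem}\label{lem:zero}
Let $a=b^{\ell-1}-d$ with $d\ge1$. If there are $db+1$ distinct proper subsets of $[1,\ell]$ covering each element exactly $d+1$ times, then $\bz'(a,b)\le\ell$.
\end{lem}
\begin{proof}
Form a set $Z$ of words with these zero sets, filling the other $d(b-1)$ places in each coordinate so that~\eqref{eq:Z} holds. An automorphism of $Z$ fixing the zero word preserves zero sets. So it fixes every word of $Z$, and hence every symbol in every coordinate. Now apply Lemma~\ref{lem:alt}.
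\end{proof}

The conclusions for $\ell=2$ in the next proof go back to~\cite[Remark~5.3]{james}, and the count in Case~1 is that of~\cite[Lemma~5.5]{MS}.

\begin{proof}[Proof of Theorem~\ref{thm:alt} for $b\ge3$]
By Lemma~\ref{lem:match} we may assume $a\ge3$. Clearly $\bz'(a,b)\le\bz(a,b)$. If $\bz'(a,b)\le\ell<\bz(a,b)$, then $a<b^{\ell-1}$ and $a\notin R_\ell$. By~\eqref{eq:R}, this leaves the four cases below. In each of them $\bz(a,b)=\ell+1$, and we decide whether $\bz'(a,b)\le\ell$.

\smallskip\noindent\textsc{Case 1: $a=b^{\ell-1}-1$.} We show that $\bz'(a,b)\le\ell$ if and only if $\ell\ge3$ and $2b\le3\ell$. Up to relabelling, the only regular set of degree $a$ is $\Delta^\ell\setminus D$, which has $b!>2$ automorphisms. So a base of size at most $\ell$ gives a rigid pointed multiset with $d=1$. The $b+1$ words of $Z$ have distinct zero sets: if two had the same, then interchanging their symbols in each coordinate would fix the zero word and all other words of $Z$. These zero sets are proper, so $2^\ell-1\ge b+1$ and $\ell\ge3$. Their sizes sum to $2\ell$, at least $b$ of them are non-empty, and at most $\ell$ are singletons. Hence $2\ell\ge2b-\ell$.

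Conversely, suppose both inequalities hold. On $b$ vertices, draw a triangle if $b=3$, and otherwise a spanning union of $\lfloor b/3\rfloor$ disjoint paths, each with at least three vertices. This uses $\max\{3,\lceil2b/3\rceil\}\le\ell$ edges. Repeat edges until there are $\ell$, and add an isolated vertex. The sets of edges at the $b+1$ vertices are distinct and proper, and cover each edge twice. So Lemma~\ref{lem:zero} applies.

\smallskip\noindent\textsc{Case 2: $(a,b)=(7,3)$ and $\ell=3$.} Apply Lemma~\ref{lem:zero} with $d=2$ to the seven proper subsets of $[1,3]$.

\smallskip\noindent\textsc{Case 3: $a=b-2$ and $\ell=2$.} A regular set of degree $a$ has at least four automorphisms, by Lemma~\ref{lem:match} applied to its complement. So the question is whether there is a rigid pointed multiset. View $Z$ as a bipartite graph on two copies of $\Delta$. It has $2b+1$ edges, the two vertices $0$ are non-adjacent and have valency $3$, and all other vertices have valency $2$. Rigidity means that no non-identity automorphism preserves the two sides. A cycle through at most one trivalent vertex can be reflected about one of its vertices, the trivalent one if present, giving such an automorphism. If there is no such cycle, the graph consists of three internally disjoint paths between the trivalent vertices, of odd lengths at least $3$. It is then rigid exactly when the lengths are distinct. This requires $2b+1\ge3+5+7$, that is, $a\ge5$, and in that case the lengths $3,5,2b-7$ work.

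\smallskip\noindent\textsc{Case 4: $(a,b)\in\{(3,6),(3,7),(4,7)\}$ and $\ell=2$.} Take the pointed multisets with rows
\begin{align*}
(3,6):&\quad 001,\ 023,\ 234,\ 345,\ 451,\ 512;\\
(3,7):&\quad 001,\ 023,\ 234,\ 345,\ 456,\ 561,\ 612;\\
(4,7):&\quad 0012,\ 0234,\ 0345,\ 3456,\ 4561,\ 5612,\ 6123.
\end{align*}
A symmetry fixes the point $0$ and the first row. In the first two lists it therefore fixes $1$ and $\{2,3\}$. It fixes $2$, which shares a row with $1$ while $3$ does not, and then $234$ and $345$ show that it fixes all points. In the last list it fixes $0234$ and $0345$, since only the former meets $\{1,2\}$. So it fixes $2,5,1,6$, and then $4561$ shows that it fixes $4$ and $3$. By Lemma~\ref{lem:alt}, $\bz'(a,b)\le2$.
\end{proof}

\section{Base sizes when $b=2$}\label{sec:b2}

Here $\Delta=\mathbb F_2$, and $\sym\Delta^\ell$ is the group of translations of $\mathbb F_2^\ell$. The degree bound in the next proof is an instance of Siegenthaler's inequality~\cite{Sie}.

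\begin{lem}\label{lem:four}
If $b=2$, then $3,5\in R_4$ and $4\notin R_4$.
\end{lem}
\begin{proof}
Stack the subspaces $N_0=\{000,011,101,110\}$ and $N_1=\{000,111\}$, of degrees $2$ and $1$. By Lemma~\ref{lem:stack}, a translation preserving the stack has the form $(v,v_1)$. Then $v$ preserves both subspaces, so $v\in N_0\cap N_1=\{0\}$. Thus $3\in R_4$, and $5\in R_4$ by Lemma~\ref{lem:basic}.

Let $N\subseteq\mathbb F_2^4$ be regular of degree $4$, and write its indicator function as a multilinear polynomial $f$ over $\mathbb F_2$. The coefficient of $\prod_{i\in S}x_i$ is the parity of the number of words of $N$ that vanish outside $S$. For $|S|\ge3$ this number is $4$ or $8$. So $\deg f\le2$, and
\[
B(x,v)=f(x+v)+f(x)+f(v)+f(0)
\]
is an alternating bilinear form. If $B$ were non-degenerate, $f$ would be affinely equivalent to $x_1x_2+x_3x_4$ plus a constant, and $|N|$ would be $6$ or $10$. Hence the radical of $B$ has dimension at least $2$. On it the map $v\mapsto f(v)+f(0)$ is linear, so it vanishes at some $v\ne0$. Then $f(x+v)=f(x)$ for all $x$, and $N$ is not rigid.
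\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym} for $b=2$]
As the action for $(a,b)=(2,2)$ is unfaithful, $2$ lies in no $R_\ell$. So $R_\ell\subseteq[3,2^{\ell-1}-3]$ by Lemma~\ref{lem:basic}. This interval is empty for $\ell\le3$, and $R_4=\{3,5\}$ by Lemma~\ref{lem:four}. Part~\eqref{s2} follows once we show that $R_\ell=[3,2^{\ell-1}-3]$ for $\ell\ge5$.

By complementation, it suffices to treat $3\le a\le2^{\ell-2}$. Put $r=5$ if $a=6$, and $r=3$ otherwise. Since $r\in R_4\subseteq R_{\ell-1}$, there is a rigid regular set $N_0\subseteq\Delta^{\ell-1}$ of degree $r$. Let $N_1$ be a union of $a-r$ cosets of $D$. As $a-r\ne r$, Lemma~\ref{lem:stack} shows that the stack is rigid and regular of degree $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt} for $b=2$]
In view of Theorem~\ref{thm:sym}, the claim is that $\bz'(a,2)=\lceil\log_2(a+1)\rceil+1$ for $a\ge3$. Lemma~\ref{lem:alt} gives the lower bound. As observed in~\cite[Lemma~6.3]{MS}, every pointed multiset is rigid, because a translation fixing the zero word is trivial. So it suffices to find one of degree $a$ whenever $3\le a<2^{\ell-1}$.

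Split the $\ell\ge3$ coordinates into three non-empty classes, and take the three words having these classes as zero sets. With the all-one word and two copies of the zero word, they form a pointed multiset of degree $3$. It meets four of the $2^{\ell-1}$ cosets of $D$, and we add $a-3$ of the others.
\end{proof}

\begin{rem}\label{rem:corr}
The two corrections in Theorem~\ref{thm:alt} can be checked directly. The pointed multiset
\[
0000,\ 0000,\ 1110,\ 1101,\ 1011,\ 0111,\ 1100,\ 0011
\]
shows that $\bz'(4,2)\le4<\bz(4,2)$. For $b=4$, the words of $Z=\{011,002,100,220,333\}$ satisfy~\eqref{eq:Z} with $d=1$ and have distinct zero sets, so $\bz'(15,4)\le3<\bz(15,4)$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BaC} R.~F.~Bailey, P.~J.~Cameron, Base size, metric dimension and other invariants of groups and graphs, \textit{Bull. Lond. Math. Soc.} \textbf{43} (2011), 209--242.
\bibitem{BCN} C.~Benbenishty, J.~A.~Cohen, A.~C.~Niemeyer, The minimum length of a base for the symmetric group acting on partitions, \textit{European J. Combin.} \textbf{28} (2007), 1575--1581.
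\bibitem{BGL} T.~C.~Burness, M.~Garonzi, A.~Lucchini, Finite groups, minimal bases and the intersection number, arXiv:2009.10137.
\bibitem{BGS} T.~C.~Burness, R.~M.~Guralnick, J.~Saxl, On base sizes for symmetric groups, \textit{Bull. Lond. Math. Soc.} \textbf{43} (2011), 386--391.
\bibitem{CdVRD} P.~J.~Cameron, C.~del Valle, C.~M.~Roney-Dougal, Regular bipartite multigraphs have many (but not too many) symmetries, \textit{Discrete Anal.} (2025), Paper No.~22.
\bibitem{dVRD} C.~del Valle, C.~M.~Roney-Dougal, The base size of the symmetric group acting on subsets, arXiv:2308.04360.
\bibitem{james} J.~P.~James, Partition actions of symmetric groups and regular bipartite graphs, \textit{Bull. Lond. Math. Soc.} \textbf{38} (2006), 224--232.
\bibitem{MeS} G.~Mecenero, P.~Spiga, A formula for the base size of the symmetric group in its action on subsets, \textit{Australas. J. Combin.} \textbf{88} (2024), 244--255.
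\bibitem{MS} J.~Morris, P.~Spiga, On the base size of the symmetric and the alternating group acting on partitions, \textit{J. Algebra} \textbf{587} (2021), 569--593; arXiv:2102.10428.
\bibitem{Sie} T.~Siegenthaler, Correlation-immunity of nonlinear combining functions for cryptographic applications, \textit{IEEE Trans. Inform. Theory} \textbf{30} (1984), 776--780.
\end{thebibliography}

\end{document}
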